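\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb,enumerate,framed}

\providecommand{\ext}{\mathit{ext}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CI}{CI}
\newcommand{\cX}{\mathcal X}
\renewcommand{\epsilon}{\varepsilon}

\spnewtheorem{assumption}{Assumption}{\bfseries}{\itshape}
\spnewtheorem{myclaim}{Claim}{\bfseries}{\itshape}

\begin{document}

\title{A short proof that the buzzers protocol is optimal for the
two-party and multiparty AND function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Braverman, Garg, Pankratov and Weinstein proved that a continuous-time
``buzzers'' protocol minimizes the internal and the external information
cost of the $2$-bit AND function. Filmus, Hatami, Li and You extended this
to $k$ players, for distributions supported on the all-zeros input, the
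all-ones input and the basis vectors. Both proofs expand the cost around
weak signals and rely on computer algebra.

We give a short proof of the $k$-party theorem that can be checked by hand.
One integration by parts writes the information concealed by the protocol
as an average of concave functions, and this settles the internal and the
external case together. We also give a short, independent proof of the
local characterization by weak signals due to Filmus {\it et al}.
\end{abstract}

\section{Introduction}

Information complexity asks how much the players of a communication
protocol must disclose about their inputs, to one another or to an outside
observer, in order to evaluate a function. Exact answers are hard to obtain
even for very small functions, because the number of rounds is unbounded
and additional rounds can keep lowering the cost.

The basic example is the $2$-bit $\AND$ function. Ma and
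Ishwar~\cite{MaIshwar2011,MaIshwar2013} characterized the infinite-round
optimum by concavity conditions, and computed it for independent inputs.
Braverman {\it et al.}~\cite{BGPW} found an optimal protocol for every input
distribution, and deduced that the randomized communication complexity of
set disjointness on $n$ elements is about $0.4827n$ when the error is small.
In their protocol, a player who holds $0$ waits for a random time and then
buzzes.

Filmus, Hatami, Li and You~\cite{FHLY} repaired a gap in that argument, and
generalized the \emph{buzzers} protocol to $k$ players. They proved that it
has optimal internal and external information cost under the following
assumption, in which $\e_i \in \{0,1\}^k$ has a single $1$, in position $i$.
\begin{assumption}
\label{assumption}
The distribution $\mu$ gives no mass to inputs other than
$\vec{0},\vec{1},\e_1,\ldots,\e_k$.
\end{assumption}
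For $k=2$ this is no restriction, so their theorem contains the two-party
one.

The proof in~\cite{FHLY} has two parts. The first shows that it is enough
to test a concavity inequality on very weak signals; it uses a simulation
of arbitrary signals by random walks and the uniform continuity of
information complexity. The second verifies the inequality. One exceptional
distribution is treated separately, three reductions bring the number of
parameters down to a constant, and the remaining expression is expanded in
the strength of the signal, with explicit error bounds. The leading
coefficient is then found with Mathematica, once for each of the two costs.

We know of no simpler proof, even for two players. The stability theorem
for the buzzers protocol in~\cite{DFHL} builds on its optimality. The
elementary argument in~\cite{Wunderlich} gives the value $\log 3$ of the
external information complexity of $\AND$ for the worst distribution, but
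does not address a given distribution or the internal cost.

\subsection{Our contributions}

{\bf A direct proof of optimality:}
We prove the theorem of~\cite{FHLY} in full (Theorem~\ref{thm:main}),
using only the rectangle property, basic facts about entropy, and
one-variable calculus. The general plan is that
of~\cite{MaIshwar2013,BGPW}: show that the information which the candidate
protocol keeps concealed is concave along the moves of each player, and
induct over the tree of a competing protocol. The $k$-party protocol is
taken from~\cite{FHLY}.

What is new is the proof of concavity (Lemma~\ref{lem:concave}). Let $z$ be
the mass of $\e_k$, and keep the other masses fixed. We show that the
concealed information of the buzzers protocol is
\[
\int_0^\infty \rho(s)\,\psi_s(z)\,ds,
\]
where $\rho$ is the density of the first buzz among the other $k-1$
players, and $\psi_s$ is an entropy function in which the part over $[0,s]$
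has been replaced by the tangent line at $s$. Each $\psi_s$ is concave, so
the required inequality holds for signals of every strength at once, and
nothing has to be estimated. The computation uses little about entropy
beyond symmetry, homogeneity and concavity. This explains why the same
protocol is optimal for both costs.

\smallskip
\noindent{\bf The local characterization for weak signals:}
Our proof does not need the first part of~\cite{FHLY}. As that part is a
main result in its own right, we show in Section~\ref{sec:weak} that it
follows, in a slightly stronger form, from the classical extreme-point
argument by which local midpoint concavity implies concavity.

\section{Preliminaries}

\subsection{Notation}

We write $[k]=\{1,\ldots,k\}$ and $a \vee b=\max(a,b)$. The function $\log$
is in base $2$. For a vector $u$ of non-negative reals with sum $\|u\|$, let
\[
h(u) := \sum_{a:\,u_a>0} u_a \log \frac{\|u\|}{u_a}.
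\]
For $u \neq 0$, this is $\|u\|$ times the entropy of the distribution
$u/\|u\|$. We refer to~\cite{CoverThomas} for the entropy $H$ and the mutual
information $I$.

\subsection{The multiparty number-in-hand model}

There are $k \ge 2$ players. Player $i$ holds an element $x_i$ of a finite
set $\cX_i$, and all messages are written on a shared blackboard. A
\emph{protocol} is a binary tree whose leaves are labeled by outputs. Each
internal node belongs to one player, who sends a \emph{signal}: a random bit
whose distribution depends only on the node and on her input. The tree may
be infinite, provided that on every input a leaf is reached with
probability $1$. This leaf is the \emph{transcript} $\Pi$. A protocol
\emph{computes} $f$ if it outputs $f(x)$ with probability $1$ on every input
$x$, whether or not $x$ lies in the support of the input distribution.

Grouping the signals on the path to a node $v$ by their senders gives the
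\emph{rectangle property}: there are functions $q_{v,i} \ge 0$ such that
\begin{equation}
\label{eq:rectangle}
\Pr[\text{the protocol reaches } v \text{ on input } x]
= \prod_{i=1}^k q_{v,i}(x_i).
\end{equation}

\subsection{Information complexity}

Let $X=(X_1,\ldots,X_k)$ have distribution $\mu$. The \emph{external} and
\emph{internal information costs} of a protocol $\pi$ are
\[
\IC^\ext_\mu(\pi)=I(X;\Pi), \qquad
\IC_\mu(\pi)=\sum_{i=1}^k I(X;\Pi|X_i).
\]
Their infima over the protocols that compute $f$ are denoted by
$\IC^\ext_\mu(f)$ and $\IC_\mu(f)$. Public randomness would not change these
infima, since the cost of a public-coin protocol is the average of its costs
over the values of the coins.

As in~\cite{MaIshwar2013,DFHL,FHLY}, we work with the \emph{concealed
information}
\[
\CI^\ext_\mu(\pi)=H(X|\Pi), \qquad
\CI_\mu(\pi)=\sum_{i=1}^k H(X|\Pi X_i).
\]
In both cases, the cost and the concealed information add up to a quantity
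that depends only on $\mu$. Minimizing the former therefore means maximizing
the latter.

\section{The multiparty $\AND$ function in the number-in-hand model}

Let $\mu$ satisfy Assumption~\ref{assumption}, and put $w_0=\mu(\vec{0})$
and $w_i=\mu(\e_i)$ for $i \in [k]$. Figure~\ref{fig:prot} describes the
buzzers protocol when $w_1,\ldots,w_k>0$.

\begin{figure}[ht]
\caption{The buzzers protocol $\pi_\mu^\wedge$.\label{fig:prot}}
\begin{framed}
\begin{itemize}
\item A player $i$ with $x_i=0$ privately draws an exponential random
variable $T_i$ of mean $1$, and sets $S_i=w_i e^{T_i}$. A player with
$x_i=1$ sets $S_i=\infty$.
\item A clock $s$ runs from $0$ to $\infty$, and player $i$ buzzes when it
shows $S_i$.
\item If the first buzz comes from player $m$ at time $s$, the protocol
stops with transcript $(m,s)$ and output $0$. If nobody ever buzzes, the
output is $1$.
\end{itemize}
\end{framed}
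\end{figure}

This is the protocol of~\cite{FHLY} with a relabeled clock. Their time is
$t=\ln(s/w_{\min})$, where $w_{\min}=\min_{i \in [k]} w_i$, so that player
$i$ buzzes at $t=\ln(w_i/w_{\min})+T_i$.

If $w_j=0$ for some $j \in [k]$, then player $j$ has an infinite head start,
and we interpret $\pi_\mu^\wedge$ as the following ordinary protocol. The
first such player announces her input. If it is $0$, the output is $0$, and
otherwise all the players announce their inputs.

\begin{theorem}[{\cite[Main Theorem 2]{FHLY}}]
\label{thm:main}
For every $k \ge 2$ and every $\mu$ satisfying
Assumption~\ref{assumption},
\[
\IC^\ext_\mu(\AND)=\IC^\ext_\mu(\pi^\wedge_\mu)
\qquad \text{and} \qquad
\IC_\mu(\AND)=\IC_\mu(\pi^\wedge_\mu).
\]
\end{theorem}

The substance of the theorem is that no protocol costs less than
$\pi^\wedge_\mu$, which we prove in Section~\ref{sec:proof}. The other
direction is a routine discretization of the clock.

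\begin{myclaim}
\label{claim:upper}
We have $\IC^\ext_\mu(\AND) \le \IC^\ext_\mu(\pi^\wedge_\mu)$ and
$\IC_\mu(\AND) \le \IC_\mu(\pi^\wedge_\mu)$.
\end{myclaim}

\begin{proof}
We may assume that $w_1,\ldots,w_k>0$. In round $r=1,\ldots,N^2$, let every
player announce whether $S_i \le r/N$. The players output $0$ after the
first round that contains a ``yes'', and if there is no such round, they
announce their inputs. This finite protocol computes $\AND$. Let $\Pi_N$ be
its transcript, and let $\Pi$ be that of $\pi^\wedge_\mu$ with the same
$S_i$.

Let $E$ indicate the event that some finite $S_i$ exceeds $N$, or that two
finite $S_i$ are within $1/N$ of each other. Then $\delta=\Pr[E=1]$ tends to
$0$ as $N \to \infty$. Given $E=0$, the transcript $\Pi_N$ is a function of
$\Pi$, so
\[
I(X;\Pi_N) \le I(X;\Pi)+H(E)+I(X;\Pi_N|\Pi E) \le I(X;\Pi)+H(E)+k\delta .
\]
The same bound holds with both $I(X;\Pi_N)$ and $I(X;\Pi)$ conditioned on
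$X_i$. Now let $N \to \infty$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Setting up}

For $w=(w_0,w_1,\ldots,w_k) \in [0,\infty)^{k+1}$, let $w^{i \to 0}$ be $w$
with $w_i$ replaced by $0$. Define
\[
\Phi(w):=h(w) \quad \text{(external case)}, \qquad
\Phi(w):=\sum_{i=1}^k h(w^{i \to 0}) \quad \text{(internal case)}.
\]
Suppose that a transcript rules out $\vec{1}$, and that its joint
probabilities with the inputs $\vec{0},\e_1,\ldots,\e_k$ form the vector
$u$. Then it contributes exactly $\Phi(u)$ to the concealed information. In
the internal case, this is because $X_i=1$ determines $X$, while $X_i=0$
only excludes $\e_i$. A transcript that identifies the input as $\vec{1}$
contributes nothing.

From here on we treat the two cases together. We use only the following
properties of $\Phi$, all of which are inherited from $h$.
\begin{enumerate}[(i)]
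\item $\Phi$ is continuous and non-negative, satisfies
$\Phi(\lambda w)=\lambda\Phi(w)$ for $\lambda \ge 0$, and vanishes on vectors
with at most one non-zero coordinate.
\item $\Phi$ is symmetric in $w_1,\ldots,w_k$.
\item $\Phi$ is concave in each coordinate, and is a smooth function of its
non-zero coordinates when the others are held at $0$.
\end{enumerate}

\subsection{The concealed information of the buzzers protocol}

Suppose that $w_1,\ldots,w_k>0$. If $x_i=0$, then
$\Pr[S_i>s]=w_i/(w_i \vee s)$, and $S_i$ has density $w_i/s^2$ on
$(w_i,\infty)$. Put
\[
P(s):=\prod_{i=1}^k \frac{w_i}{w_i \vee s}, \qquad
w \vee s:=(w_0,\,w_1 \vee s,\ldots,w_k \vee s).
\]
For $s>w_m$, the density of the transcript $(m,s)$ is $P(s)/s$ on input
$\vec{0}$, and is $0$ on input $\e_m$. On input $\e_i$ with $i \neq m$, it is
$P(s)/s$ with the factor $w_i/(w_i \vee s)$ removed. The joint densities of
$(m,s)$ with $\vec{0},\e_1,\ldots,\e_k$ thus form the vector
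$\frac{P(s)}{s}(w \vee s)^{m \to 0}$. Hence the concealed information of
$\pi^\wedge_\mu$ is
\begin{equation}
\label{eq:V}
V(w):=\sum_{m=1}^k \int_{w_m}^\infty
\frac{P(s)}{s}\,\Phi\big((w \vee s)^{m \to 0}\big)\,ds .
\end{equation}
If some $w_j$ with $j \in [k]$ is zero, then $\pi^\wedge_\mu$ reveals only
whether $X=\vec{1}$, and its concealed information is
\begin{equation}
\label{eq:boundary}
V(w):=\Phi(w) \qquad \text{when } \min_{j \in [k]} w_j=0 .
\end{equation}
We take \eqref{eq:V} and \eqref{eq:boundary} as the definition of $V$ on all
of $[0,\infty)^{k+1}$. It is non-negative and symmetric in $w_1,\ldots,w_k$,
and rescaling $s$ shows that $V(\lambda w)=\lambda V(w)$ for $\lambda>0$. It
is finite, because for $\|w\| \le 1$ it is a concealed information.

\subsection{Concavity}

\begin{lemma}
\label{lem:concave}
For every $j \in [k]$, the function $V$ is concave in $w_j \in [0,\infty)$
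when the other coordinates are fixed.
\end{lemma}

\begin{proof}
By symmetry we may take $j=k$, and assume that $w_1$ is the smallest of
$w_1,\ldots,w_{k-1}$. If $w_1=0$, then $V=\Phi$ for every value of $w_k$, and
(iii) applies. So let $w_1>0$, and write $z=w_k$. For $s>0$, define
\begin{align*}
p(s)&:=\prod_{i=1}^{k-1}\frac{w_i}{w_i \vee s}, &
g(s)&:=\Phi(w_0,\,w_1 \vee s,\,w_2 \vee s,\ldots,w_{k-1} \vee s,\,0), \\
\rho(s)&:=\frac{n(s)\,p(s)}{s}, &
\phi_s(z)&:=\Phi(w_0,\,0,\,w_2 \vee s,\ldots,w_{k-1} \vee s,\,z),
\end{align*}
where $n(s)$ is the number of $i \in [k-1]$ with $w_i<s$. None of $p$, $g$,
$\rho$ depends on $z$. The functions $p$ and $g$ are continuous and
piecewise smooth. Below we ignore the finitely many points $s=w_i$.

If $s>w_1$, then exactly $n(s)$ of the entries $w_i \vee s$ in $g(s)$ are
equal to $s$, the first among them. By symmetry, $g(s)=\phi_s(s)$, and each
of these entries contributes $\phi_s'(s)$ to $g'(s)$. If $s<w_1$, then
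$\rho(s)=g'(s)=0$. In both cases,
\begin{equation}
\label{eq:three}
p'=-\rho, \qquad \rho g=\rho\,\phi_s(s), \qquad p g'=s\rho\,\phi_s'(s).
\end{equation}
Moreover $p(s)g(s) \to 0$ as $s \to \infty$. Indeed, by (i) the factor $p(s)$
can be moved inside $\Phi$, and the argument of $\Phi$ then tends to the zero
vector if $k \ge 3$, and to $(0,w_1,0)$ if $k=2$.

Suppose that $z>0$, so that $P(s)=p(s)\,z/(z \vee s)$. By symmetry, each of
the $n(s)$ indices $m<k$ with $w_m<s$ contributes
$\frac{P(s)}{s}\phi_s(z \vee s)$ to the integrand of \eqref{eq:V}. The index
$m=k$ contributes $\frac{P(s)}{s}g(s)$ when $s>z$. Therefore
\begin{equation}
\label{eq:split}
V(w)=\int_0^z \rho\,\phi_s(z)\,ds
+\int_z^\infty \Big(\frac{z\rho g}{s}+\frac{zpg}{s^2}\Big)\,ds .
\end{equation}
By the product rule and \eqref{eq:three},
\begin{equation}
\label{eq:parts}
\frac{d}{ds}\Big[\Big(1-\frac{z}{s}\Big)pg\Big]
=\Big(\frac{z\rho g}{s}+\frac{zpg}{s^2}\Big)
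-\rho\,\big(\phi_s(s)+(z-s)\phi_s'(s)\big).
\end{equation}
The expression in square brackets vanishes at $s=z$ and as $s \to \infty$.
Integrating \eqref{eq:parts} over $(z,\infty)$ and substituting in
\eqref{eq:split}, we obtain
\begin{equation}
\label{eq:key}
V(w)=\int_0^\infty \rho(s)\,\psi_s(z)\,ds, \qquad
\psi_s(z):=
\begin{cases}
\phi_s(s)+(z-s)\phi_s'(s), & z \le s, \\
\phi_s(z), & z \ge s.
\end{cases}
\end{equation}
This formula also holds for $z=0$. In that case \eqref{eq:parts} reads
$(pg)'=-\rho\,\psi_s(0)$, so the integral equals the limit of $pg$ as
$s \to 0$, which is $\Phi(w)=V(w)$.

The derivative of $\psi_s$ at $z$ is $\phi_s'(z \vee s)$, which is
non-increasing in $z$ by (iii). Thus every $\psi_s$ is concave on
$[0,\infty)$. Since $\rho \ge 0$, the lemma follows from \eqref{eq:key}. \qed
\end{proof}

\subsection{Comparison with an arbitrary protocol}

Let $\pi$ be any protocol that computes $\AND$. For a node $v$, let $w^v$ be
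the vector of the probabilities $\Pr[X=x \text{ and } \pi \text{ reaches } v]$
for $x=\vec{0},\e_1,\ldots,\e_k$. At the root, this vector is $w$.

\begin{myclaim}
\label{claim:step}
If $v$ has children $v_0$ and $v_1$, then
$V(w^{v_0})+V(w^{v_1}) \le V(w^v)$.
\end{myclaim}

\begin{proof}
Let $v$ belong to player $j$, who sends the bit $b$ with probability $a_b$ if
$x_j=0$, and with probability $c_b$ if $x_j=1$. Among
$\vec{0},\e_1,\ldots,\e_k$, only $\e_j$ has $x_j=1$. So $w^{v_b}$ arises from
$w^v$ by multiplying coordinate $j$ by $c_b$, and all other coordinates by
$a_b$.

Let $z=w^v_j$, and let $G(y)$ be the value of $V$ at $w^v$ with coordinate $j$
replaced by $y$. If $a_0,a_1>0$, then homogeneity and
Lemma~\ref{lem:concave} give
\[
V(w^{v_0})+V(w^{v_1})
=a_0\,G\Big(\frac{c_0z}{a_0}\Big)+a_1\,G\Big(\frac{c_1z}{a_1}\Big)
\le G(z)=V(w^v).
\]
If, say, $a_0=0$ and $a_1=1$, then $V(w^{v_0})=0$ by \eqref{eq:boundary}
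and (i). Also $V(w^{v_1})=G(c_1z) \le G(z)$, since a non-negative concave
function on $[0,\infty)$ is non-decreasing. \qed
\end{proof}

\begin{myclaim}
\label{claim:leaf}
Every leaf $\ell$ contributes exactly $V(w^\ell)$ to the concealed
information of $\pi$.
\end{myclaim}

\begin{proof}
If $\ell$ can be reached on $\vec{1}$, then by correctness it cannot be
reached on any other input. So it contributes $0$, and $w^\ell=0$. Otherwise
it contributes $\Phi(w^\ell)$, and by \eqref{eq:rectangle} some
$q_{\ell,j}(1)$ is zero. Then $w^\ell_j=0$, and $\Phi(w^\ell)=V(w^\ell)$ by
\eqref{eq:boundary}. \qed
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Apply
Claim~\ref{claim:step} to all the internal nodes of depth less than $d$.
Since $V \ge 0$, the sum of $V(w^\ell)$ over the leaves of depth at most $d$
is at most $V(w)$. Letting $d \to \infty$ and using Claim~\ref{claim:leaf},
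the concealed information of $\pi$ is at most $V(w)$, which is the concealed
information of $\pi^\wedge_\mu$. Hence $\pi$ costs at least as much as
$\pi^\wedge_\mu$, both externally and internally. Together with
Claim~\ref{claim:upper}, this proves the theorem. \qed

\begin{remark}
For $k=2$, $w=(a,b,b)$ and $\mu(\vec{1})=0$, formula \eqref{eq:V} gives
\[
\IC_\mu(\AND)=2h(a,b)-2b^2\int_b^\infty h(a,s)\,s^{-3}\,ds.
\]
At $a=0.365$ and $b=0.3175$ this is approximately $0.4827$, in agreement with
the set disjointness constant of~\cite{BGPW}.
\end{remark}

\section{The local characterization for weak signals}
\label{sec:weak}

This section is independent of the previous two. Let $f$ be any function on
$\cX_1 \times \cdots \times \cX_k$, and let $\Delta$ be the set of
distributions on its domain. For a signal $B$, let $\mu_b$ be $\mu$
conditioned on $B=b$. Following~\cite{BGPW,FHLY}, we call $B$
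\begin{itemize}
\item \emph{unbiased} if $\Pr[B=0]=1/2$;
\item \emph{non-crossing} if $\mu_b(x) \le \mu_b(x')$ for $b=0,1$ whenever
$\mu(x)<\mu(x')$;
\item \emph{$\epsilon$-weak} if $|\Pr[B=0|x]-\Pr[B=1|x]| \le \epsilon$ for
all $x$.
\end{itemize}
Put $U(\mu)=\sum_i H(X|X_i)$ and $I_B=\sum_i I(X;B|X_i)$, so that
$I_B=U(\mu)-\Ex_B[U(\mu_B)]$.

\begin{theorem}
\label{thm:weak}
Let $\Omega \subseteq \Delta$ contain every $\mu$ with $\IC_\mu(f)=0$.
Suppose that $C\colon\Delta \to \mathbb{R}$ is continuous, and that
\begin{enumerate}[(a)]
\item $C(\mu) \le \IC_\mu(f)$ for every $\mu \in \Omega$;
\item for every $\mu \notin \Omega$ there is an $\epsilon(\mu)>0$ such that
$C(\mu) \le I_B+\Ex_B[C(\mu_B)]$ for all unbiased, non-crossing,
$\epsilon(\mu)$-weak signals $B$.
\end{enumerate}
Then $C(\mu) \le \IC_\mu(f)$ for every $\mu$. The same holds with
$\IC^\ext_\mu(f)$ in place of $\IC_\mu(f)$ and $I(X;B)$ in place of $I_B$.
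\end{theorem}

Main Theorem 1 of~\cite{FHLY} is the case in which $\Omega$ is closed
(replace their set by its closure), equality holds in (a), and
$\epsilon(\mu)$ is a positive non-decreasing function of the distance from
$\mu$ to $\Omega$.

\begin{proof}
We treat the internal case. For the external case, use $U(\mu)=H(X)$ in the
same argument. Let
\[
K(\mu):=U(\mu)-\IC_\mu(f)=\sup_\pi \CI_\mu(\pi), \qquad
F(\mu):=\min\{K(\mu),\,U(\mu)-C(\mu)\}.
\]
Each $\CI_\mu(\pi)$ is a sum, over the leaves, of non-negative continuous
functions of $\mu$. So $K$ and $F$ are lower semicontinuous, and they are
clearly bounded. We claim that for every $\mu$ and every signal $B$,
\begin{equation}
\label{eq:F}
F(\mu) \ge \Ex_B[F(\mu_B)].
\end{equation}

First, at each $\mu$, inequality \eqref{eq:F} holds for all sufficiently weak
unbiased non-crossing signals. If $F(\mu)=K(\mu)$, it follows from
$K(\mu) \ge \Ex_B[K(\mu_B)]$, which holds because the players can send $B$
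and continue with a nearly optimal protocol for $\mu_B$. Otherwise
$C(\mu)>\IC_\mu(f)$, so $\mu \notin \Omega$ by (a), and \eqref{eq:F} follows
from (b).

Now let $B$ be any signal of player $j$ with $0<\Pr[B=1]<1$. For
$t \in [0,1]$, set $\mu_t=(1-t)\mu_0+t\mu_1$. Then
$\mu_t(x)=r_t(x_j)\mu(x)$, where
\[
r_t(x_j)=(1-t)\frac{\Pr[B=0|x_j]}{\Pr[B=0]}+t\,\frac{\Pr[B=1|x_j]}{\Pr[B=1]},
\]
and $r_t>0$ for $0<t<1$. Starting from such a $\mu_t$, player $j$ can send a
signal whose two values have probabilities
$r_{t \pm \eta}(x_j)/(2r_t(x_j))$. It is unbiased, leads to
$\mu_{t \pm \eta}$, and is non-crossing and as weak as we wish once $\eta>0$
is small. Hence the function
\[
D(t):=F(\mu_t)-(1-t)F(\mu_0)-tF(\mu_1)
\]
satisfies $2D(t) \ge D(t-\eta)+D(t+\eta)$ for each $t \in (0,1)$ and all small
enough $\eta$. It is lower semicontinuous, and vanishes at $0$ and $1$. If its
minimum were negative, the smallest minimizer would lie in $(0,1)$ and violate
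this inequality. So $D \ge 0$, and $t=\Pr[B=1]$ gives \eqref{eq:F}.

Finally, let $\pi$ compute $f$, and let $\mu_\ell$ be $\mu$ conditioned on
reaching the leaf $\ell$. By \eqref{eq:rectangle}, the inputs that can reach
$\ell$ form a product set $A_1 \times \cdots \times A_k$ on which $f$ is
constant. The players can compute $f$ by announcing whether $x_i \in A_i$, and
revealing their inputs only if somebody says no. This costs nothing under
$\mu_\ell$. Thus $\IC_{\mu_\ell}(f)=0$, and $F(\mu_\ell)=U(\mu_\ell)$ by (a).
Apply \eqref{eq:F} down to depth $d$, and let $d \to \infty$. Since $F$ is
bounded and $\pi$ terminates with probability $1$, we get
\[
U(\mu)-C(\mu) \ge F(\mu) \ge \Ex_\ell[U(\mu_\ell)]=\CI_\mu(\pi).
\]
That is, $C(\mu) \le \IC_\mu(\pi)$ for every $\pi$ that computes $f$. \qed
\end{proof}

\end{document}
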